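\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ctg}{\operatorname{ctg}}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\title{A short proof of the theorem on the first generalized Stieltjes
constant at rational arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Deninger and Blagouchine expresses the first generalized
Stieltjes constant $\gamma_1(r/m)$ through the numbers $\ln\Gamma(l/m)$ and
$\zeta''(0,l/m)$. It is usually deduced from the functional equation of the
Hurwitz $\zeta$-function. We show that it is the real part of one residue
computation, on a rectangle containing $m-1$ simple poles. The proof uses
neither Hurwitz's nor Riemann's functional equation, and no Fourier expansion.
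The same rectangle also serves for the higher Stieltjes constants.
\end{abstract}

\section{Introduction and notations}

\subsection{Introduction}

The Hurwitz $\zeta$-function is the analytic continuation of the series
$\zeta(s,v)=\sum_{k\geqslant0}(k+v)^{-s}$, $\Re s>1$. Its expansion at the pole,
\[
\zeta(s,v)=\frac1{s-1}+\sum_{n=0}^\infty\frac{(-1)^n}{n!}\,\gamma_n(v)\,(s-1)^n ,
\]
defines the \emph{generalized Stieltjes constants} $\gamma_n(v)$, and one
writes $\gamma_n=\gamma_n(1)$. Thus $\gamma_0$ is Euler's constant $\gamma$,
and $-\gamma_0(v)$ is the Digamma function $\Psi(v)$. For integers $0<r<m$,
Gauss found that
\begin{equation}\label{gauss}
\gamma+\Psi\Big(\frac rm\Big)=-\ln2m-\frac\pi2\ctg\frac{\pi r}m
+\sum_{l=1}^{m-1}\cos\frac{2\pi rl}m\cdot\ln\sin\frac{\pi l}m ,
\end{equation}
see e.g.\ \cite[Eq.~5.4.19]{dlmf}.

The corresponding result for $\gamma_1(r/m)$ was found in stages. Malmsten
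\cite{malmsten} evaluated, in another notation, the difference
$\gamma_1(r/m)-\gamma_1(1-r/m)$. Blagouchine \cite[Theorem~1]{bl2} obtained the
sum $\gamma_1(r/m)+\gamma_1(1-r/m)$, and hence $\gamma_1(r/m)$ itself, by
combining a family of logarithmic integrals with Hurwitz's functional equation
\begin{equation}\label{hurwitz}
\zeta\Big(1-s,\frac rm\Big)=\frac{2\Gamma(s)}{(2\pi m)^s}\sum_{l=1}^m
\cos\Big(\frac{2\pi rl}m-\frac{\pi s}2\Big)\,\zeta\Big(s,\frac lm\Big).
\end{equation}
Connon \cite{connon} later pointed out that an equivalent formula occurs in a
1984 paper of Deninger \cite{deninger}, and that the higher constants had been
treated by Chakraborty, Kanemitsu and Kuzumaki \cite{ckk}.

The simplest earlier proof that we know is Coffey's
\cite[Proposition~1]{coffey}; see also \cite[\S3]{connon}. It takes
\eqref{hurwitz} as given and multiplies out the Laurent series of its four
factors. The result is then reduced by means of two trigonometric sums, Lerch's
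formula for $\zeta'(0,v)$, and the value of $\zeta''(0)$, which comes from
Riemann's functional equation. The analytic work lies in \eqref{hurwitz}, whose
standard proof \cite[Ch.~12]{apostol} goes through a Hankel integral, an
infinite series of residues and the Fourier expansion of $\zeta(s,v)$.

Here we dispense with both \eqref{hurwitz} and its expansion. We consider the
function
\begin{equation}\label{F}
F(z)=\zeta''(0,z)-\pi i\ln\Gamma(z),\qquad\text{for which}\qquad
F(z)-F(z+1)=\ln z\cdot(\ln z+\pi i).
\end{equation}
At $z=iy$ the last expression has imaginary part $2\pi\ln y$ if $y>0$, and is
real if $y<0$. We integrate $F$ against a periodic kernel around a rectangle of
width~$1$ and take real parts. Of the whole boundary, only one integral over
$y>0$ remains, and a geometric series expresses it through $\gamma_1(r/m)$. The
residues give the $\ln\Gamma$-sum and the $\zeta''$-sum together, already with
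their final coefficients.

Integration around a strip whose sides are related by a difference equation is
an old device, familiar from Mordell's evaluation of Gauss sums \cite{mordell}.
The closest precedent is Blagouchine's earlier paper \cite{bl1}, where it is
applied with $\ln\Gamma$ to Malmsten's integrals; these lead to the difference
$\gamma_1(r/m)-\gamma_1(1-r/m)$. The function $-\zeta''(0,z)$ is Deninger's
$R$-function \cite{deninger}. Our Lemma~\ref{l1} is also known, see
\cite[Proposition~4]{coffey} and, for a symmetric variant,
\cite[Corollary~1]{bl2}; its short proof is included. What we add is the
combination \eqref{F} and its use in Lemma~\ref{l2}.

\subsection{Notations and standard facts}

Throughout, $r$ and $m$ are integers with $0<r<m$, and
\[
\theta=\frac{2\pi r}m,\qquad L=\gamma+\ln2\pi m .
\]
We write $\ctg$ for the cotangent and $\lfloor x\rfloor$ for the integer part.
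Primes on $\zeta$ denote derivatives in $s$. The functions $\ln z$ and
$\ln\Gamma(z)$ are the branches holomorphic in
$D=\mathbb C\setminus(-\infty,0]$ and real for $z>0$.

We take as known that $\zeta(s,z)-1/(s-1)$ is holomorphic in
$\mathbb C\times D$ and real for $s\in\mathbb R$, $z>0$, and that
$\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\ln2\pi$
\cite[\S\S25.6, 25.11]{dlmf}. These facts require only the Euler--Maclaurin and
Stirling formul\ae. The identities
\begin{equation}\label{basic}
\zeta(s,z)-\zeta(s,z+1)=z^{-s},\quad\;
\frac{\partial\zeta(s,z)}{\partial z}=-s\,\zeta(s+1,z),\quad\;
\sum_{l=1}^{m-1}\zeta\Big(s,\frac lm\Big)=(m^s-1)\zeta(s)
\end{equation}
are read off from the defining series. The first of them, together with
$\Gamma(z+1)=z\Gamma(z)$, gives the difference equation in \eqref{F}.

\section{The first generalized Stieltjes constant at rational argument}

We evaluate in two ways one integral of the kernel
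\[
K(z)=\frac{e^{2\pi irz}-e^{2\pi imz}}{1-e^{2\pi imz}} .
\]
This function has period $1$, is real on the imaginary axis, and has removable
singularities at the integers. Its only other singularities in
$0\leqslant\Re z\leqslant1$ are the points $l/m$, $0<l<m$, which are at most
simple poles, with residues $-(e^{il\theta}-1)/(2\pi im)$. As $T\to+\infty$,
uniformly in real $x$,
\begin{equation}\label{decay}
K(x+iT)=O(e^{-2\pi T}),\qquad K(x-iT)=1+O(e^{-2\pi T}).
\end{equation}

\subsection{A logarithmic integral and its two evaluations}

\begin{lemma}\label{l1}
We have
\[
-2\pi m\int_0^\infty K(iy)\ln y\,dy=
\gamma_1\Big(\frac rm\Big)-\gamma_1-L\Big\{\gamma+\Psi\Big(\frac rm\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Put $v=r/m$. For $y>0$ we have
$K(iy)=\sum_{k\geqslant0}\{e^{-2\pi m(k+v)y}-e^{-2\pi m(k+1)y}\}$. The terms are
positive and $K(iy)\ln y$ is absolutely integrable, so we may integrate
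termwise. Since $\int_0^\infty e^{-ay}\ln y\,dy=-(\gamma+\ln a)/a$ for $a>0$,
the left-hand side of the lemma equals
\[
\sum_{k=0}^\infty\bigg\{\frac{L+\ln(k+v)}{k+v}-\frac{L+\ln(k+1)}{k+1}\bigg\}
=Lg(1)-g'(1).
\]
Here $g(s)=\sum_{k\geqslant0}\{(k+v)^{-s}-(k+1)^{-s}\}=\zeta(s,v)-\zeta(s)$, the
series being locally uniformly convergent for $\Re s>0$. By the definition of
the Stieltjes constants, $g(1)=-\Psi(v)-\gamma$ and
$-g'(1)=\gamma_1(v)-\gamma_1$.
\end{proof}

\begin{lemma}\label{l2}
We have
\[
-2\pi m\int_0^\infty K(iy)\ln y\,dy=\sum_{l=1}^{m-1}\bigg\{
(\cos l\theta-1)\,\zeta''\Big(0,\frac lm\Big)
+\pi\sin l\theta\cdot\ln\Gamma\Big(\frac lm\Big)\bigg\}.
\]
\end{lemma}

\begin{proof}
Let $F$ be as in \eqref{F} and put $h(z)=\ln z\cdot(\ln z+\pi i)$. We first note
two properties of $F$.

(a) \emph{Growth.} By \eqref{basic},
$\partial_z^2\zeta(s,z)=s(s+1)\zeta(s+2,z)$, and also
$(\ln\Gamma)''(z)=\zeta(2,z)$. Hence
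$F''(z)=(2-\pi i)\zeta(2,z)+2\zeta'(2,z)$. For $\Re z\geqslant1$ this is
bounded, because the terms of both series are $O((k+1)^{-3/2})$ uniformly, and
so $F(z)=O(|z|^2)$ there. In the strip $0\leqslant\Re z\leqslant1$, the function
$F(z)=h(z)+F(z+1)$ is therefore $O(|z|^2)$ at infinity and $O(\ln^2|z|)$ at the
origin.

(b) \emph{Mean value.} For $|s|\leqslant\frac12$, again by \eqref{basic},
\[
\int_0^1\zeta(s,x)\,dx=\int_0^1x^{-s}dx+\int_1^2\zeta(s,x)\,dx
=\frac{1+\zeta(s-1,2)-\zeta(s-1,1)}{1-s}=0 .
\]
The integrand on the left is holomorphic in $s$ and uniformly $O(x^{-1/2})$, so
we may differentiate twice at $s=0$. This gives $\Re\int_0^1F(x)\,dx=0$.

Now integrate $F(z)K(z)$ clockwise around the rectangle with vertices $\pm iT$,
$1\pm iT$. By (a), an indentation of radius $\varepsilon$ at the origin
contributes $O(\varepsilon\ln^2\varepsilon)$ and may be shrunk away. The two
vertical sides combine, by \eqref{F} and the periodicity of $K$. By (a) and
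\eqref{decay}, we may replace $K$ by $0$ on the top side and by $1$ on the
bottom side, with an error $o(1)$ as $T\to\infty$. The residue theorem thus gives
\begin{equation}\label{res}
\frac1m\sum_{l=1}^{m-1}(e^{il\theta}-1)\,F\Big(\frac lm\Big)
=i\int_{-T}^Th(iy)K(iy)\,dy-\int_{-iT}^{1-iT}F(z)\,dz+o(1).
\end{equation}
Take real parts. For $y>0$,
\[
h(iy)=\ln^2y-\frac{3\pi^2}4+2\pi i\ln y,\qquad h(-iy)=\ln^2y+\frac{\pi^2}4 .
\]
As $K(iy)$ is real, the first term on the right of \eqref{res} has real part
$-2\pi\int_0^TK(iy)\ln y\,dy$. By Cauchy's theorem for $F$ on the lower half of
the rectangle, the second integral equals
$\int_0^1F(x)\,dx+i\int_{-T}^0h(iy)\,dy$, whose real part is $0$ by (b). The
real part of the sum in \eqref{res} is the sum in the statement. It remains to
let $T\to\infty$.
\end{proof}

\subsection{Closed-form evaluation}

\begin{theorem}[Deninger, Blagouchine]
For all integers $0<r<m$,
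\begin{equation}\label{main}
\begin{split}
\gamma_1\Big(\frac rm\Big)={}&\gamma_1+L\Big\{\gamma+\Psi\Big(\frac rm\Big)\Big\}
+\ln2\pi\cdot\ln m+\frac12\ln^2m\\
&+\pi\sum_{l=1}^{m-1}\sin l\theta\cdot\ln\Gamma\Big(\frac lm\Big)
+\sum_{l=1}^{m-1}\cos l\theta\cdot\zeta''\Big(0,\frac lm\Big).
\end{split}
\end{equation}
Equivalently, with $M=\lfloor\frac12(m-1)\rfloor$ and
$A=\gamma_1-\gamma\ln2m-\ln^22-\ln2\cdot\ln\pi m-\frac12\ln^2m$,
\begin{equation}\label{folded}
\begin{split}
\gamma_1\Big(\frac rm\Big)={}&A-\frac{\pi L}2\ctg\frac{\pi r}m
-\frac{(-1)^r}4\big[1+(-1)^m\big](3\ln2+2\ln\pi)\ln2\\
&-\pi\ln\pi\cdot\csc\frac{\pi r}m\cdot\sin\frac{\pi r(M+1)}m\cdot\sin\frac{\pi rM}m\\
&+\sum_{l=1}^M(2L\cos l\theta+\pi\sin l\theta)\ln\sin\frac{\pi l}m
+2\pi\sum_{l=1}^M\sin l\theta\cdot\ln\Gamma\Big(\frac lm\Big)\\
&+\sum_{l=1}^M\cos l\theta\cdot\Big\{\zeta''\Big(0,\frac lm\Big)
+\zeta''\Big(0,1-\frac lm\Big)\Big\}.
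\end{split}
\end{equation}
Rational arguments outside $(0,1)$ are reached through
$\gamma_1(v+1)=\gamma_1(v)-(\ln v)/v$, where $v\neq0,-1,-2,\dots$
\end{theorem}

\begin{proof}
Differentiating the third identity in \eqref{basic} twice at $s=0$ gives
\begin{equation}\label{mult}
\sum_{l=1}^{m-1}\zeta''\Big(0,\frac lm\Big)=-\ln2\pi\cdot\ln m-\frac12\ln^2m .
\end{equation}
Equating Lemmas \ref{l1} and \ref{l2} and inserting \eqref{mult}, we obtain
\eqref{main}. The recurrence is the coefficient of $s-1$ in the first identity
of \eqref{basic}, which also holds at negative non-integers once a branch of
the logarithm is fixed there.

The passage to \eqref{folded} is the same rewriting as in \cite{bl2}.
Substituting Gauss' formula \eqref{gauss} into \eqref{main} gives
\begin{equation}\label{unfolded}
\begin{split}
\gamma_1\Big(\frac rm\Big)={}&A-\frac{\pi L}2\ctg\frac{\pi r}m
+\pi\sum_{l=1}^{m-1}\sin l\theta\cdot\ln\Gamma\Big(\frac lm\Big)\\
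&+\sum_{l=1}^{m-1}\cos l\theta\cdot\Big\{\zeta''\Big(0,\frac lm\Big)
+L\ln\sin\frac{\pi l}m\Big\}.
\end{split}
\end{equation}
Pair the terms $l$ and $m-l$ for $1\leqslant l\leqslant M$, and use
\[
\ln\frac{\Gamma(x)}{\Gamma(1-x)}=2\ln\Gamma(x)+\ln\sin\pi x-\ln\pi,\qquad
\sum_{l=1}^M\sin l\theta
=\csc\frac\theta2\cdot\sin\frac{(M+1)\theta}2\cdot\sin\frac{M\theta}2 .
\]
For even $m$ the term $l=m/2$ is left over. By \eqref{mult} with $m=2$, it equals
$(-1)^r\zeta''(0,\frac12)=-\frac12(-1)^r(3\ln2+2\ln\pi)\ln2$. This yields
\eqref{folded}.
\end{proof}

\noindent\textbf{Nota Bene.} Formula \eqref{folded} is the statement of
\cite[Theorem~1]{bl2}, while \eqref{main} and \eqref{unfolded} are two of the
three alternative forms given there. The third is \eqref{unfolded} with
$\ctg(\pi r/m)$ written as $-\frac2m\sum_{l=1}^{m-1}l\sin l\theta$.

\section{Extension to the higher Stieltjes constants}

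Let $P$ be a polynomial with real coefficients, and put
\[
F_P(z)=P\Big(\frac{\pi i}2-\frac\partial{\partial s}\Big)\zeta(s,z)\Big|_{s=0},
\qquad\text{so that}\qquad
F_P(z)-F_P(z+1)=P\Big(\ln z+\frac{\pi i}2\Big).
\]
This difference is again real on the lower half of the imaginary axis. Since
$F_P''$ is a linear combination of the functions $\zeta^{(j)}(2,z)$, property
(a) holds, with a power of the logarithm at the origin. Property (b) holds
because $\int_0^1\zeta(s,x)\,dx$ vanishes identically near $s=0$. The proof of
Lemma~\ref{l2} therefore gives
\begin{equation}\label{general}
\Re\sum_{l=1}^{m-1}(e^{il\theta}-1)\,F_P\Big(\frac lm\Big)
=-m\int_0^\infty K(iy)\,\Im P(\ln y+\pi i)\,dy .
\end{equation}
If $P$ has degree $n+1$, then $\Im P(u+\pi i)$ has degree $n$ in the real
variable $u$. Termwise integration as in Lemma~\ref{l1} turns the right-hand
side into a linear combination of the numbers $d_j=\gamma_j(r/m)-\gamma_j$,
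$0\leqslant j\leqslant n$, in which $d_n$ has a non-zero coefficient. Thus
\eqref{general} determines the constants $\gamma_n(r/m)$ one after another.

For example, take $P(u)=\frac23u^3+\frac12\pi^2u$. Then
\[
\Im P(u+\pi i)=2\pi\Big(u^2-\frac{\pi^2}{12}\Big),\qquad
F_P(z)=-\frac23\zeta'''(0,z)+\pi i\,\zeta''(0,z)+\frac{\pi^3i}6\,\zeta(0,z).
\]
Using $\zeta(0,z)=\frac12-z$ and
$\int_0^\infty e^{-ay}\ln^2y\,dy=\{(\gamma+\ln a)^2+\frac16\pi^2\}/a$, we get
\[
\begin{split}
d_2+2Ld_1+\Big(L^2+\frac{\pi^2}{12}\Big)d_0={}&\frac{\pi^3}{12}\ctg\frac{\pi r}m
+\frac23\sum_{l=1}^{m-1}(\cos l\theta-1)\,\zeta'''\Big(0,\frac lm\Big)\\
&+\pi\sum_{l=1}^{m-1}\sin l\theta\cdot\zeta''\Big(0,\frac lm\Big).
\end{split}
\]
This evaluates $\gamma_2(r/m)$; compare \cite[\S3]{bl2} and
\cite[Proposition~1(b)]{coffey}.

\begin{thebibliography}{99}

\bibitem{apostol} T.~M. Apostol, \emph{Introduction to Analytic Number Theory},
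Springer, New York, 1976.

\bibitem{bl1} I.~V. Blagouchine, Rediscovery of Malmsten's integrals, their
evaluation by contour integration methods and some related results,
\emph{Ramanujan J.} 35 (2014), 21--110.

\bibitem{bl2} I.~V. Blagouchine, A theorem for the closed-form evaluation of
the first generalized Stieltjes constant at rational arguments and some related
summations, \emph{J. Number Theory} 148 (2015), 537--592; arXiv:1401.3724.

\bibitem{ckk} K. Chakraborty, S. Kanemitsu and T. Kuzumaki, Finite expressions
for higher derivatives of the Dirichlet $L$-function and the Deninger
$R$-function, \emph{Hardy--Ramanujan J.} 32 (2009), 38--53.

\bibitem{coffey} M.~W. Coffey, Functional equations for the Stieltjes
constants, \emph{Ramanujan J.} 39 (2016), 577--601; arXiv:1402.3746 (whose
numbering we follow).

\bibitem{connon} D.~F. Connon, Determination of the Stieltjes constants at
rational arguments, arXiv:1505.06516 (2015).

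\bibitem{deninger} C. Deninger, On the analogue of the formula of Chowla and
Selberg for real quadratic fields, \emph{J. Reine Angew. Math.} 351 (1984),
171--191.

\bibitem{malmsten} C.~J. Malmst\'en, De integralibus quibusdam definitis,
seriebusque infinitis, \emph{J. Reine Angew. Math.} 38 (1849), 1--39.

\bibitem{mordell} L.~J. Mordell, On a simple summation of the series
$\sum_{s=0}^{n-1}e^{2s^2\pi i/n}$, \emph{Messenger of Math.} 48 (1918), 54--56.

\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions},
\texttt{https://dlmf.nist.gov}.

\end{thebibliography}
\end{document}
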